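\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{restateAH}{Theorem \ref{AH}}
\newtheorem*{restateWM}{Theorem \ref{WM}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lk}{lk}

\title{Negative Curvature in Locally Reducible Artin Groups, Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mastrocola's theorem that many locally reducible Artin groups are acylindrically hyperbolic. Weak malnormality of the relevant parabolic subgroups is read off from a permutation action, which exists for every Artin group and is checked using textbook facts about words in Coxeter groups. Large angles in the Deligne complex come from two rotations of the Euclidean plane. One argument with a contracting element then handles both cases of the theorem.
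\end{abstract}

\maketitle

\section{Introduction}

A good action on a negatively curved space reveals a great deal about a group. Most Artin groups are expected to have such actions, but they tend to be hard to find. Mastrocola \cite{Mas} obtained them for many locally reducible Artin groups by building a new simplicial complex and proving that it is systolic. In this paper we reach the same conclusion by a much shorter path.

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. We put $m_{st}=\infty$ for distinct vertices that are not adjacent. The \textbf{Artin group} of $\Gamma$ is
$$A_\Gamma=\langle S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \text{ for every edge } \{s,t\}\rangle.$$
Its \textbf{Coxeter group} $W_\Gamma$ is the quotient by the squares of the generators, and $A_\Gamma$ has \textbf{finite type} when $W_\Gamma$ is finite.

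For $T\subseteq S$, we write $A_T\leq A_\Gamma$ and $W_T\leq W_\Gamma$ for the subgroups generated by $T$. The group $A_T$ is the Artin group of the full subgraph on $T$ \cite{vdL}. Its conjugates are the \textbf{parabolic subgroups}, and they are called \textbf{dihedral} if $T=\{a,b\}$ with $3\leq m_{ab}<\infty$. The following class goes back to Charney \cite{Cha}.

\begin{defn}
We call $A_\Gamma$ \textbf{locally reducible} if every triangle of $\Gamma$ that generates a finite type subgroup has at least two edges labeled $2$.
\end{defn}

An isometric action of a group $G$ is \textbf{acylindrical} if for each $r$ there are $D$ and $N$ such that, for any two points at distance at least $D$, at most $N$ elements of $G$ move both points by at most $r$. We say $G$ is \textbf{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a hyperbolic space \cite{Osi}. Among irreducible Artin groups, this property is known for several families, including:
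\begin{itemize}
\item the $2$-dimensional ones of rank at least $3$, by Vaskou \cite{Vas};
\item those for which $\Gamma$ is not complete, by Kato and Oguni \cite{KO}.
\end{itemize}
The second result also follows by combining work of Charney, Martin, and Morris-Wright \cite{CMM} with the recently announced solution of the parabolic intersection conjecture \cite{OAI}.

Following \cite{Mas}, a set $T\subseteq S$ is \textbf{2-complete} if no edge labeled $2$ joins $T$ to $S\setminus T$. A \textbf{2-completion} of a parabolic subgroup $P$ is a subgroup $kA_Tk^{-1}\supseteq P$, where $k\in A_\Gamma$ and $T$ is 2-complete. It is \textbf{proper} if it is not the whole group. As usual, a splitting $A\ast_C B$ is understood to have $A\neq C\neq B$.

\begin{thm}\label{AH}
An Artin group $A_\Gamma$ is acylindrically hyperbolic in each of the following cases.
\begin{enumerate}
\item $A_\Gamma$ is locally reducible, and some maximal finite type parabolic subgroup is dihedral and has a proper 2-completion.
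\item $A_\Gamma$ splits as $A_{\Gamma_1}\ast_{A_{\Gamma_1\cap\Gamma_2}}A_{\Gamma_2}$, and $A_{\Gamma_1\cap\Gamma_2}$ has a proper 2-completion in $A_{\Gamma_1}$ or in $A_\Gamma$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{Mas}, Theorem 1.2 there. In case (2), that theorem asks that $A_{\Gamma_1}$ be locally reducible and that the 2-completion not contain $A_{\Gamma_1}$. Such a 2-completion is proper in whichever group it is formed, and we will not need the first condition. Case (2) is now also covered by \cite{KO}, but case (1) is not, since it allows complete graphs.

Most of \cite{Mas} is devoted to proving the next statement for locally reducible groups. Recall that $P\leq G$ is \textbf{weakly malnormal} if $P\cap fPf^{-1}$ is finite for some $f\in G$.

\begin{thm}\label{WM}
Let $A_\Gamma$ be any Artin group, and let $P$ be a parabolic subgroup with a proper 2-completion. Then $P\cap fPf^{-1}=\{1\}$ for some $f\in A_\Gamma$. In particular, $P$ is weakly malnormal.
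\end{thm}

The closest earlier work is that of Godelle \cite{God} on the set-theoretic retraction $A_\Gamma\to A_T$, which originates in \cite{GP,CP,BP}. Kato and Oguni \cite[Section 2.3]{KO} deduce from \cite[Proposition 3.3]{God} a formula for $A_T\cap uA_Tu^{-1}$, where $u\in S\setminus T$, and Theorem \ref{WM} is a consequence of that formula. The shortest route to Theorem \ref{AH} that we can assemble from the literature combines this formula with Vaskou's study of syllable length in dihedral groups \cite[Section 4]{Vas} and the criteria of Martin \cite{Mar} and Minasyan and Osin \cite{MO}. We quote none of these results. Instead we use three brief arguments.
\begin{itemize}
\item We recast the retraction as an action of $A_\Gamma$ on a set. The Artin relations then follow from the deletion condition, with no case analysis, and Theorem \ref{WM} follows by tracking one point. This replaces the systolic complex of \cite{Mas}, as well as the intersection theory behind \cite{God}.
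\item We map the link of a dihedral vertex to the Euclidean plane, where its unboundedness is visible. This replaces the study of syllable length.
\item We check directly that one element is contracting and weakly properly discontinuous. The idea here is Martin's, but in the CAT(0) setting it takes only a few lines and serves both cases.
\end{itemize}
Besides textbook material and \cite{vdL}, we rely on two outside results, which also underlie the original proof: Charney's theorem that the Deligne complex is CAT(0) (Theorem \ref{Charney}) and the standard contracting element criterion (Theorem \ref{BBF}). The systolicity theorem of \cite{Mas} is neither used nor reproved.

After fixing the background (Section \ref{Background}), we construct the action (Section \ref{Action}) and deduce Theorem \ref{WM} (Section \ref{Malnormal}). We then prove Theorem \ref{AH} (Section \ref{Acylindrical}) and end with a question (Section \ref{Future}).

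\section{Coxeter Groups and the Deligne Complex}\label{Background}

\subsection{Words in Coxeter Groups}

A word in the letters $S$, with no inverses, represents an element of $A_\Gamma$ and an element of $W_\Gamma$. It is \textbf{reduced} if no shorter word represents the same element of $W_\Gamma$. We use the following standard facts; see \cite[Chapters 1--3]{BB} and \cite[Section 1]{God}.
\begin{enumerate}
\item[(C1)] (Deletion condition.) If a word is not reduced, then two of its letters can be deleted without changing the element of $W_\Gamma$ that it represents.
\item[(C2)] (Matsumoto's theorem.) Reduced words that are equal in $W_\Gamma$ are equal in $A_\Gamma$.
\item[(C3)] An alternating word $sts\cdots$ of length at most $m_{st}$ is reduced. A reduced word for an element of $W_T$ has all of its letters in $T$.
\item[(C4)] (Deodhar's lemma.) Each coset $W_Tw$ has a unique shortest element. Let $R_T$ be the set of these elements. If $x\in R_T$ and $s\in S$, then either $xs\in R_T$ or $xs=tx$ for some $t\in T$, but not both.
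\end{enumerate}

\subsection{The Deligne Complex}

\begin{defn}[\cite{CD}]
The \textbf{Deligne complex} $D_\Gamma$ has a vertex for each coset $gA_T$ with $A_T$ of finite type, and a cube of dimension $|T\setminus T'|$ for each interval $[gA_{T'},gA_T]$ of such cosets.
\end{defn}

The \textbf{Moussong metric} makes each cube a convex Euclidean polytope whose shape depends only on $T'$ and $T$. The square $[gA_\emptyset,gA_{\{a,b\}}]$ has angle $\pi/m_{ab}$ at the vertex $gA_{\{a,b\}}$. Left multiplication is an action by cellular isometries, and the vertex $A_T$ has stabilizer $A_T$.

\begin{thm}[{\cite[Theorem 3.2]{Cha}}]\label{Charney}
The Moussong metric on the Deligne complex of a locally reducible Artin group is CAT(0).
\end{thm}

By a \textbf{CAT(0) complex} we mean a CAT(0) Euclidean polyhedral complex with finitely many shapes of cells. Simplicial trees are examples. In such a complex, balls are convex and a geodesic segment $[x,y]$ contains only finitely many vertices.

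For a vertex $v$ and points $x,y\neq v$, let $\angle_v(x,y)\in[0,\infty]$ be the distance, in the path metric of the link $\lk(v)$, between the initial directions of $[v,x]$ and $[v,y]$. We do not truncate this distance at $\pi$; in a tree, distinct directions are infinitely far apart. A small ball about $v$ is isometric to a ball in the Euclidean cone over $\lk(v)$, and local geodesics are geodesics \cite[I.7.39 and II.1.4]{BH}. Therefore
\begin{equation}\label{angle}
\angle_v(x,y)\geq\pi \quad\Longrightarrow\quad v\in[x,y].
\end{equation}

\section{An Action on Coset Representatives}\label{Action}

Let $A_\Gamma$ be any Artin group and fix $T\subseteq S$. Every element of $W_\Gamma$ factors uniquely as $yx$ with $y\in W_T$ and $x\in R_T$. We imitate right multiplication in these coordinates, with $A_T$ in place of $W_T$.

\begin{defn}\label{rule}
For $(g,x)\in A_T\times R_T$ and $s\in S$, set
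$$(g,x)\cdot s=\begin{cases}(g,\,xs) & \text{if } xs\in R_T,\\ (gt,\,x) & \text{if } xs=tx \text{ with } t\in T.\end{cases}$$
\end{defn}

Exactly one case applies, by (C4). In the first, $s$ interchanges $(g,x)$ and $(g,xs)$. In the second, it permutes $A_T\times\{x\}$. So each $s$ acts as a permutation of $A_T\times R_T$.

\begin{exm}
Let $\Gamma$ be a single edge $\{t,u\}$ labeled $3$, and let $T=\{t\}$. Then $R_T=\{1,u,ut\}$, and the two sides of the relation $tut=utu$ act on $(g,1)$ as follows:
$$(g,1)\xrightarrow{t}(gt,1)\xrightarrow{u}(gt,u)\xrightarrow{t}(gt,ut),\qquad
(g,1)\xrightarrow{u}(g,u)\xrightarrow{t}(g,ut)\xrightarrow{u}(gt,ut).$$
\end{exm}

\begin{prop}\label{action}
Definition \ref{rule} gives a right action of $A_\Gamma$ on $A_T\times R_T$.
\end{prop}

\begin{proof}
Apply the letters of a word $\sigma$ to $(g,x)$ in turn. The result is $(g\tau,x')$, where $\tau$ is a word in $T$ with one letter for each step that falls under the second case. At every step, the product of the two coordinates in $W_\Gamma$ is multiplied on the right by the letter applied. Hence
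\begin{equation}\label{product}
x\sigma=\tau x' \quad\text{in } W_\Gamma.
\end{equation}

We claim that if $\sigma$ is reduced, then so is $\tau$. If not, (C1) lets us delete two letters of $\tau$ to get a word $\tau'$ equal to $\tau$ in $W_\Gamma$. Let $\sigma'$ be obtained from $\sigma$ by deleting the two letters that produced them. Those two steps did not change the second coordinate, so the remaining steps are unaffected, and $\sigma'$ takes $(g,x)$ to $(g\tau',x')$. By \eqref{product}, we have $x\sigma'=\tau'x'=\tau x'=x\sigma$ in $W_\Gamma$. Since $\sigma'$ is shorter than $\sigma$, this is a contradiction.

By (C3), the two sides of an Artin relation are reduced words for the same element of $W_\Gamma$. By \eqref{product} and uniqueness of the factorization, they produce the same $x'$, along with two words in $T$ that are equal in $W_\Gamma$. These two words are reduced by the claim, so they are equal in $A_T$ by (C2). Thus the two sides of the relation act in the same way.
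\end{proof}

\begin{rmk}
The first coordinate of $(1,1)\cdot g$ is the retraction of \cite{CP,BP,God}, and our rule matches its recursive description by Digne, Godelle, and Michel \cite{DGM}. They also observe that it preserves reduced words. The shortcut above is to use this as the reason that the retraction is well defined. The algebraic proofs in \cite{God,DGM} instead examine how a dihedral parabolic subgroup of $W_\Gamma$ can meet $W_T$.
\end{rmk}

\section{Weakly Malnormal Subgroups}\label{Malnormal}

The next statement is the case of the formula in \cite[Section 2.3]{KO} that we need.

\begin{prop}\label{trivial}
Let $T\subseteq S$ and $u\in S\setminus T$, and suppose that $m_{tu}\geq 3$ for all $t\in T$. Then $A_T\cap uA_Tu^{-1}=\{1\}$.
\end{prop}

\begin{proof}
We first show that $uW_T\subseteq R_T$. We have $u\in R_T$, since $u$ has length one and is not in $W_T$. Suppose that $uy\in R_T$ with $y\in W_T$, and let $t\in T$. If $uyt\notin R_T$, then (C4) gives $uyt=t'uy$ for some $t'\in T$, so
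$$ut'u=yty^{-1}\in W_T.$$
This contradicts (C3), because $m_{t'u}\geq 3$ and so $ut'u$ is a reduced word containing $u$. Induction on the length of $y$ now gives $uW_T\subseteq R_T$.

Consequently each $t\in T$ interchanges $(1,uy)$ and $(1,uyt)$ for all $y\in W_T$, and so $A_T$ preserves the set $\{1\}\times uW_T$. On the other hand, Definition \ref{rule} gives $(1,1)\cdot g=(g,1)$ and $(g,1)\cdot u=(g,u)$ for all $g\in A_T$. If $g=uhu^{-1}$ with $g,h\in A_T$, then
$$(g,u)=(1,1)\cdot gu=(1,1)\cdot uh=(1,u)\cdot h\in\{1\}\times uW_T.$$
Hence $g=1$.
\end{proof}

\begin{restateWM}
Let $A_\Gamma$ be any Artin group, and let $P$ be a parabolic subgroup with a proper 2-completion. Then $P\cap fPf^{-1}=\{1\}$ for some $f\in A_\Gamma$. In particular, $P$ is weakly malnormal.
\end{restateWM}

\begin{proof}
Write $P\subseteq kA_Tk^{-1}$ with $T\neq S$ and $T$ 2-complete. Any $u\in S\setminus T$ satisfies the hypothesis of Proposition \ref{trivial}. For $f=kuk^{-1}$ we get $P\cap fPf^{-1}\subseteq k(A_T\cap uA_Tu^{-1})k^{-1}=\{1\}$.
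\end{proof}

\section{Acylindrical Hyperbolicity}\label{Acylindrical}

We use the criterion of Bestvina, Bromberg, and Fujiwara in the following form.

\begin{thm}[{\cite[Theorem H]{BBF}, \cite[Theorem 1.2]{Osi}}]\label{BBF}
Let $G$ be a group that is not virtually cyclic, acting by isometries on a geodesic metric space $X$. Suppose that $g\in G$ has a quasi-isometrically embedded orbit $O=\{g^nv\}_{n\in\mathbb{Z}}$, and that:
\begin{enumerate}
\item[(a)] balls disjoint from $O$ have closest point projections to $O$ of uniformly bounded diameter;
\item[(b)] for every $x\in X$ and $r\geq0$, there is $M\geq 1$ such that only finitely many elements of $G$ move both $x$ and $g^Mx$ by at most $r$.
\end{enumerate}
Then $G$ is acylindrically hyperbolic.
\end{thm}

The next proposition is a CAT(0) version of Martin's argument \cite{Mar}, which in turn extends that of Minasyan and Osin for trees \cite{MO}.

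\begin{prop}\label{criterion}
Let $G$ act by cellular isometries on a CAT(0) complex $X$. Suppose that a vertex $v$ with infinite stabilizer and an element $g\in G$ satisfy
$$|\Stab(v)\cap\Stab(gv)|<\infty \qquad\text{and}\qquad \angle_v(g^{-1}v,gv)\geq 3\pi.$$
Then $G$ is acylindrically hyperbolic.
\end{prop}

\begin{proof}
Let $v_n=g^nv$ and $\delta=d(v,gv)$, which is positive by the assumptions on stabilizers. By \eqref{angle}, the segments $[v_n,v_{n+1}]$ form a geodesic line $L$, along which $g$ translates by $\delta$. So $\langle g\rangle$ is infinite and meets the infinite group $\Stab(v)$ trivially, and hence $G$ is not virtually cyclic. Let $p\colon X\to L$ be the closest point projection, which is $1$-Lipschitz \cite[II.2.4]{BH}.

We claim that if $v_n$ lies strictly between $p(x)$ and $p(y)$, then $v_n\in[x,y]$. The segment $[x,p(x)]$ meets $L$ only at $p(x)$, so it misses $v_n$, and \eqref{angle} gives $\angle_{v_n}(x,p(x))<\pi$. The same holds for $y$. Since $\angle_{v_n}(p(x),p(y))\geq3\pi$, the triangle inequality gives $\angle_{v_n}(x,y)\geq\pi$. The claim follows from \eqref{angle}. We now check the two conditions of Theorem \ref{BBF}.

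(a): If $x$ and $y$ lie in a ball containing no $v_n$, then $[x,y]$ contains no $v_n$, so $d(p(x),p(y))\leq\delta$ by the claim. The distance from $x$ is convex along $L$ with its unique minimum at $p(x)$, so the orbit points closest to $x$ lie within $\delta$ of $p(x)$. The projection of the ball to the orbit therefore has diameter at most $3\delta$.

(b): Given $x$ and $r$, take $M$ so large that the segment from $p(x)$ to $p(g^Mx)=g^Mp(x)$ contains two consecutive orbit points $v_j,v_{j+1}$ at distance more than $r$ from both of its ends. Suppose that $k$ moves $x$ and $g^Mx$ by at most $r$. Then $v_j$ and $v_{j+1}$ lie strictly between $p(kx)$ and $p(kg^Mx)$, so by the claim they lie on $k[x,g^Mx]$. Thus $(k^{-1}v_j,k^{-1}v_{j+1})$ is one of the finitely many pairs of vertices on $[x,g^Mx]$. This pair determines $k$ up to the finite group $\Stab(v_j)\cap\Stab(v_{j+1})$.
\end{proof}

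It remains to find large angles in the Deligne complex. That the link below is unbounded is due to Vaskou \cite[Proposition E]{Vas}. Our proof uses the classical affine representation of a torus link group at a root of its Alexander polynomial.

\begin{lemma}\label{rotation}
Suppose that $\{a,b\}$ is maximal among the subsets of $S$ that generate finite type subgroups, and that $m=m_{ab}\geq3$. Let $v$ be the vertex $A_{\{a,b\}}$ of $D_\Gamma$. For any $\xi,\eta\in\lk(v)$, the distance from $\xi$ to $(ba^{-1})^n\eta$ in $\lk(v)$ tends to infinity with $n$.
\end{lemma}

\begin{proof}
By maximality, every cell containing $v$ is a face of a square $[xA_\emptyset,A_{\{a,b\}}]$. So $\lk(v)$ is a graph whose vertices are the cosets of $\langle a\rangle$ and $\langle b\rangle$ in $A_{\{a,b\}}$. It has one edge of length $\pi/m$ for each $x\in A_{\{a,b\}}$, joining $x\langle a\rangle$ to $x\langle b\rangle$.

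Put $\lambda=-e^{2\pi i/m}$, and note that $\lambda\neq1$ because $m\geq3$. Let $a$ and $b$ act on $\mathbb{C}$ as the rotations
$$a(z)=\lambda z,\qquad b(z)=\lambda z+(1-\lambda)$$
about $0$ and $1$. The two alternating products of length $m$ have the same linear part, and their constant terms differ by $(1-\lambda)\sum_{j=0}^{m-1}(-\lambda)^j=0$. So $A_{\{a,b\}}$ acts on $\mathbb{C}$ by isometries, and $ba^{-1}$ is the translation by $1-\lambda$.

Define $\phi\colon\lk(v)\to\mathbb{C}$ by $\phi(x\langle a\rangle)=x(0)$ and $\phi(x\langle b\rangle)=x(1)$, extended linearly over edges. This map is equivariant. It sends every edge to a unit segment, so it is Lipschitz. The lemma follows, since $\phi((ba^{-1})^n\eta)=\phi(\eta)+n(1-\lambda)$ tends to infinity.
\end{proof}

\begin{restateAH}
An Artin group $A_\Gamma$ is acylindrically hyperbolic in each of the following cases.
\begin{enumerate}
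\item $A_\Gamma$ is locally reducible, and some maximal finite type parabolic subgroup is dihedral and has a proper 2-completion.
\item $A_\Gamma$ splits as $A_{\Gamma_1}\ast_{A_{\Gamma_1\cap\Gamma_2}}A_{\Gamma_2}$, and $A_{\Gamma_1\cap\Gamma_2}$ has a proper 2-completion in $A_{\Gamma_1}$ or in $A_\Gamma$.
\end{enumerate}
\end{restateAH}

\begin{proof}
(1): After conjugating, the given subgroup is $P=A_{\{a,b\}}$ with $\{a,b\}$ as in Lemma \ref{rotation}. It is infinite, and it is the stabilizer of the vertex $v=A_{\{a,b\}}$ of $D_\Gamma$, which is a CAT(0) complex by Theorem \ref{Charney}. Theorem \ref{WM} gives $f$ with $P\cap fPf^{-1}=\{1\}$, and in particular $fv\neq v$. Let $h=(ba^{-1})^n\in P$ and $g=hf$. Then
$$\Stab(v)\cap\Stab(gv)=h(P\cap fPf^{-1})h^{-1}=\{1\}.$$
By Lemma \ref{rotation}, the angle $\angle_v(g^{-1}v,gv)=\angle_v(f^{-1}v,hfv)$ is at least $3\pi$ for large $n$. So Proposition \ref{criterion} applies.

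(2): Let $P=A_{\Gamma_1\cap\Gamma_2}$. Theorem \ref{WM}, applied in $A_{\Gamma_1}$ or in $A_\Gamma$, gives $f$ with $P\cap fPf^{-1}=\{1\}$. In the Bass--Serre tree of the splitting, let $e$ be the edge with stabilizer $P$. Every vertex has infinite stabilizer and valence at least two. We can therefore choose a geodesic edge path $x_0,x_1,\dotsc,x_{2n+1}$ such that $[x_0,x_{2n}]$ contains both $e$ and $fe$.

The group acts transitively on edges and preserves the bipartition of the tree, so some $g$ satisfies $gx_0=x_{2n}$ and $gx_1=x_{2n+1}$. Put $v=x_0$. An element fixing $v$ and $gv$ fixes $e$ and $fe$, and so is trivial. The geodesics from $gv$ to $v$ and to $g^2v$ leave $gv$ through the distinct vertices $x_{2n-1}$ and $x_{2n+1}$. Hence $\angle_v(g^{-1}v,gv)=\angle_{gv}(v,g^2v)=\infty$, and Proposition \ref{criterion} applies again.
\end{proof}

\section{Future Directions}\label{Future}

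Local reducibility entered the argument only once, through Theorem \ref{Charney}. Case (1) of Theorem \ref{AH} thus holds for every Artin group whose Moussong metric is CAT(0). Weak malnormality and the unboundedness of the link required no curvature assumption at all, which suggests the following.

\begin{question}
Is every Artin group of rank at least $3$ that has a dihedral maximal finite type parabolic subgroup acylindrically hyperbolic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBF} M.~Bestvina, K.~Bromberg, and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BP} M.~A.~Blufstein and L.~Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. \textbf{151} (2023), 1519--1526.

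\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Cha} R.~Charney, \emph{The Tits conjecture for locally reducible Artin groups}, Internat. J. Algebra Comput. \textbf{10} (2000), 783--797.

\bibitem{CD} R.~Charney and M.~W.~Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

\bibitem{CMM} R.~Charney, A.~Martin, and R.~Morris-Wright, \emph{Acylindrical hyperbolicity for Artin groups with a visual splitting}, arXiv:2404.11393.

\bibitem{CP} R.~Charney and L.~Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1248--1255.

\bibitem{DGM} F.~Digne, E.~Godelle, and J.~Michel, \emph{Retraction to a parabolic subgroup and applications}, arXiv:2407.07459.

\bibitem{God} E.~Godelle, \emph{On parabolic subgroups of Artin--Tits groups}, J. Algebra \textbf{632} (2023); arXiv:2207.06528.

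\bibitem{GP} E.~Godelle and L.~Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. \textbf{272} (2012), 1339--1364.

\bibitem{KO} M.~Kato and S.~Oguni, \emph{Acylindrical hyperbolicity and the centers of Artin groups that are not free of infinity}, arXiv:2406.09432.

\bibitem{Mar} A.~Martin, \emph{On the acylindrical hyperbolicity of the tame automorphism group of $\mathrm{SL}_2(\mathbb{C})$}, Bull. Lond. Math. Soc. \textbf{49} (2017), 881--894.

\bibitem{Mas} J.~Mastrocola, \emph{Negative curvature in locally reducible Artin groups}, arXiv:2405.00173.

\bibitem{MO} A.~Minasyan and D.~Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem{OAI} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 2026, github.com/openai/math.

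\bibitem{Osi} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{vdL} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem{Vas} N.~Vaskou, \emph{Acylindrical hyperbolicity for Artin groups of dimension 2}, Geom. Dedicata \textbf{216} (2022); arXiv:2007.16169.

\end{thebibliography}

\end{document}
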